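# Bose–Einstein condensation in the Gross–Pitaevskii regime and beyond, by completing one square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brennecke, Brooks, Caraci and Oldenburg proved complete Bose–Einstein condensation for the ground state of $N$ bosons on the unit torus with scattering length of order $N^{\kappa-1}$, for $0\le\kappa<1/20$. We give an elementary proof under the same hypotheses on the potential, valid for $0\le\kappa<2/17$. It takes place in position space and rests on one identity, which is applied once to a Jastrow function and once to the ground state.

## 1. Introduction

Let $\Lambda=\mathbb R^3/\mathbb Z^3$. Let $V\in L^1(\mathbb R^3)$ be non-negative, radial and compactly supported, with scattering length $\mathfrak a$. On $L^2_s(\Lambda^N)$ consider
$$
H_N=\sum_{i=1}^N-\Delta_{x_i}+\sum_{1\le i<j\le N}N^{2-2\kappa}V\big(N^{1-\kappa}(x_i-x_j)\big),
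$$
defined by its quadratic form. Let $E_N$ be its ground state energy and $\psi_N$ its normalized ground state. Put $\gamma_N^{(1)}=\operatorname{tr}_{2,\dots,N}|\psi_N\rangle\langle\psi_N|$, and let $\varphi_0\equiv1$ on $\Lambda$.

**Theorem.** *Let $0\le\kappa<2/17$. There is a constant $C$, depending only on $V$, such that for all large $N$*
$$
0\le 1-\langle\varphi_0,\gamma_N^{(1)}\varphi_0\rangle\le C\,N^{-(2-17\kappa)/10}.
$$
*In particular, $\langle\varphi_0,\gamma_N^{(1)}\varphi_0\rangle\to1$ as $N\to\infty$.*

Since $1/20<2/17$, this contains Theorem 1 of [BBCO].

### Previous results

Lieb and Seiringer [LS1] first proved condensation for $\kappa=0$. As noted in [BBCO], their argument extends to $\kappa<1/10$. For $\kappa=0$ and small $V$ there is a concise proof by Hainzl [H]. The main proofs that reach $\kappa>0$ are the following.

| Proof | Range | Main tools |
|---|---|---|
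| Lieb–Seiringer [LS1], based on [D, LY] | $\kappa<1/10$ | Dyson's lemma, Neumann boxes, Temple's inequality, a generalized Poincaré inequality |
| Adhikari–Brennecke–Schlein [ABS] | $\kappa<1/43$ | Unitary renormalizations in Fock space |
| Fournais [F] | $\kappa<2/5$ | Sliding localization, a decomposition of the interaction, Bogoliubov diagonalization |
| Brennecke–Brooks–Caraci–Oldenburg [BBCO] | $\kappa<1/20$ | Schur complement renormalization and an energy upper bound from [Br], several momentum cutoffs, moment bounds |
| Chong–Liang–Nam [CLN], for decreasing $V$ | $\kappa<2/11$ | A Poincaré-type inequality, Neumann boxes, a Bogoliubov-type lower bound in each box |

Energy estimates of Lee–Huang–Yang precision lead slightly beyond $2/5$; see [F] and Junge [Ju]. Recent preprints [OA] announce condensation in the thermodynamic limit at fixed small density. They are stated for hard spheres and for bounded potentials, and we do not use them.

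### What is new

The contribution is the proof. Our range of $\kappa$ is smaller than those of [F, CLN], and, like [BBCO], we treat only the ground state.

The proof uses no second quantization, momentum cutoff or localization into boxes. It does not use Dyson's lemma, Temple's inequality or a generalized Poincaré inequality. No many-body energy estimate is quoted, and there is only one auxiliary parameter, a length $\ell$.

We complete the square in the kinetic energy around a Jastrow function $\prod_{i<j}f(x_i-x_j)$. This gives identity (7) below:
$$
\text{energy per particle}=\text{square}+\text{two-body term}-\text{three-body term}.
$$
We choose $f$ so that the new two-body potential dominates a soft potential of positive type, with the right integral and with range $\ell\gg N^{-1/3}$. Dyson's lemma retains only interactions between nearest neighbours. Here all pairs are retained, so the Cauchy–Schwarz inequality gives the leading energy directly. The three-body term is small by a crude pointwise bound on the three-particle density.

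The square vanishes for the Jastrow function. By the variational principle it is therefore small for the ground state, and this forces the kernel of $\gamma_N^{(1)}$ to be almost constant.

Several ingredients have classical sources. The trial function is Jastrow's [Ja], and its estimate in Step 2 is standard. Spending kinetic energy to soften the potential is Dyson's idea [D]. Inequality (9) is Onsager's argument [On]. Lemma 1 uses a "Schrödinger inequality" in the manner of [HH]. Lieb and Seiringer [LS2] already controlled three-body collisions through heat kernels and the energy cost of adding three particles. Finally, our operator $\nabla_1-B$ plays a role similar to that of the modified annihilation operators in [Br, BBCO].

## 2. Notation and standard facts

If $V=0$ almost everywhere, then $\psi_N$ is constant and there is nothing to prove. So assume $V\ne0$, which gives $\mathfrak a>0$. Let $V$ be supported in $\{|x|\le R_0\}$. Put
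$$
\varepsilon=N^{\kappa-1},\qquad \mu=N\varepsilon=N^\kappa\ge1,\qquad v(x)=\varepsilon^{-2}V(x/\varepsilon).
$$
Then $v$ is the pair potential in $H_N$. It has range $R=R_0\varepsilon$, scattering length $a=\mathfrak a\varepsilon$, and integral $\varepsilon\|V\|_1$. We fix
$$
\ell=N^{-(1+4\kappa)/5},\qquad \theta=N^{-(2-17\kappa)/5}.
$$
These satisfy
$$
\mu^5\ell^2=\varepsilon\ell^{-3}=\theta\to0,\qquad \mu\ell^2\to0,\qquad \varepsilon/\ell\to0. \tag{1}
$$

Throughout, $N$ is large, so in particular $3R\le\ell<1/2$. Constants $C$ depend only on $V$. A function on $\mathbb R^3$ that is constant outside $\{|x|\le\ell\}$ is also regarded as a function on $\Lambda$. For such a function $g$ we write $g_{ij}=g(x_i-x_j)$.

We use three textbook facts.

**(A) Perron–Frobenius** [RS, Section XIII.12]. For every $n$, the operator $\sum_{i\le n}-\Delta_{x_i}+\sum_{i<j\le n}v_{ij}$ on the full space $L^2(\Lambda^n)$ has a simple lowest eigenvalue $e_n$, with a non-negative eigenfunction. By simplicity, this eigenfunction is invariant under permutations and under simultaneous translations of all particles. Hence $e_N=E_N$, and we may take $\psi:=\psi_N\ge0$.

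**(B) The scattering solution** [LSSY, Appendix C]. There is a radial $f_0\in H^1_{\rm loc}(\mathbb R^3)$ with $0\le f_0\le1$ that solves $-2\Delta f_0+vf_0=0$ in distributions and equals $1-a/|x|$ for $|x|>R$. Consequently $\nu=vf_0/(8\pi a)$ is a radial probability density supported in $\{|x|\le R\}$, and $1-f_0=a\,\nu*|\cdot|^{-1}$.

**(C) Newton's theorem** [LL, Theorem 9.7]. For a radial probability density $\sigma$ on $\mathbb R^3$,
$$
(\sigma*|\cdot|^{-1})(x)=\int\frac{\sigma(y)\,dy}{\max(|x|,|y|)}.
$$
In particular, the radial derivative of this function lies in $[-|x|^{-2},0]$.

Since $V$ is only integrable, we note one rule for integration by parts on a torus. If $F\in L^2$, $\operatorname{div}F\in L^1$ and $g\in H^1\cap L^\infty$, then $\int F\cdot\nabla g=-\int g\operatorname{div}F$. This follows by mollifying $g$ and using dominated convergence. It covers the integrations by parts in Lemma 2 and Step 1.

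## 3. Two lemmas

For $1\le k\le N$, let $\rho_k(x_1,\dots,x_k)=\int\psi^2\,dx_{k+1}\cdots dx_N$. Translation invariance gives $\rho_1\equiv1$.

**Lemma 1.** *The ground state $\psi$ is bounded. Moreover, $\rho_2\le C\mu^{3/2}$ and $\rho_3\le C\mu^3$ almost everywhere.*

*Proof.* Set $e_0=0$. Adding a particle in the constant state to the $n$-particle ground state gives $e_{n+1}\le e_n+n\int v$. Hence $e_N-e_{N-k}\le k\mu\|V\|_1$.

Let $h\ge0$ be a smooth function of $x_1,\dots,x_k$. Testing the eigenvalue equation against $h\psi$ gives
$$
\begin{aligned}
e_N\int h\rho_k&=\int h\Big(|\nabla\psi|^2+\sum_{i<j}v_{ij}\psi^2\Big)-\frac12\int(\Delta h)\rho_k\\
&\ge e_{N-k}\int h\rho_k-\frac12\int(\Delta h)\rho_k .
\end{aligned}
$$
For the inequality, we dropped the non-negative kinetic and potential terms involving the first $k$ particles, and applied the variational principle to the remaining $N-k$.

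Thus $\int(\Delta h+\lambda h)\rho_k\ge0$ with $\lambda=2k\mu\|V\|_1$. Applying this to $e^{t\Delta}h\ge0$ shows that $t\mapsto e^{\lambda t}\int(e^{t\Delta}h)\rho_k$ is non-decreasing. Compare $t=0$ with $t=1/\mu$. Since $h\ge0$ is arbitrary,
$$
\rho_k(x_1,\dots,x_k)\le e^{2k\|V\|_1}\int_{\Lambda^k}\prod_{i=1}^kp(x_i-y_i)\,\rho_k(y_1,\dots,y_k)\,dy ,
$$
where
$$
p(x)=\Big(\frac{\mu}{4\pi}\Big)^{3/2}\sum_{m\in\mathbb Z^3}e^{-\mu|x+m|^2/4}\le C\mu^{3/2}
$$
is the heat kernel of $\Lambda$ at time $1/\mu\le1$.

Bound the factors with $i\ge2$ by $C\mu^{3/2}$. The remaining integral is $p*\rho_1=1$. Therefore
$$
\rho_k\le e^{2k\|V\|_1}(C\mu^{3/2})^{k-1}.
$$
Take $k=2$, $k=3$ and $k=N$. ∎

Let $\eta$ be the uniform probability density on $\{|x|\le\ell/2\}$, and let $\chi=\eta*\eta$. Then $\chi$ is a radial probability density supported in $\{|x|\le\ell\}$, and $\chi(0)=6/(\pi\ell^3)$. Define
$$
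u=a\,\chi*|\cdot|^{-1},\qquad f=f_0+u .
$$
In electrostatic terms, we screen the charge $\nu$ by the charge $\chi$.

**Lemma 2.** *We have $a/\ell\le f\le1$, and $f=1$ for $|x|\ge\ell$. The functions*
$$
b=\frac{\nabla f}{f}\in L^2(\Lambda;\mathbb R^3),\qquad U=\frac{8\pi a\chi+vu}{f}\in L^1(\Lambda)
$$
*satisfy*
$$
\operatorname{div}b+|b|^2=\tfrac12(v-U), \tag{2}
$$
$$
U\ge8\pi a\chi,\qquad \int Uf^2\le8\pi a+C\varepsilon^2/\ell, \tag{3}
$$
$$
\int(1-f^2)\le C\varepsilon\ell^2,\qquad \|b\|_1\le C\varepsilon\ell . \tag{4}
$$

*Proof.* By (C), $\eta*|\cdot|^{-1}$ is largest at the origin, where it equals $3/\ell$. Hence $u\le3a/\ell\le a/R$. Applying (C) to $\chi$ and to $\nu$ now gives
$$
\frac{a}{\max(|x|,\ell)}\le u\le\frac{a}{\max(|x|,R)}\le1-f_0\le\frac a{|x|}. \tag{5}
$$
So $f\le1$, with equality for $|x|\ge\ell$, and $f\ge u\ge a/\ell$ for $|x|\le\ell$. By (5) and the derivative bound in (C), we also have
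$$
0\le1-f\le\frac a{|x|}\mathbf 1_{|x|\le\ell},\qquad |\nabla f|\le\frac a{|x|^2}\mathbf 1_{|x|\le\ell}. \tag{6}
$$

Since $u\in C^1$, we have $f\in H^1(\Lambda)$, and so $b\in L^2$. From (B) and $-\Delta u=4\pi a\chi$ we obtain
$$
-2\Delta f+vf=8\pi a\chi+vu=Uf .
$$
This is (2), because $\operatorname{div}b+|b|^2=\Delta f/f$.

Both bounds in (3) follow from $f\le1$ and $0\le u\le3a/\ell$. The first bound in (4) follows from (6) and $1-f^2\le2(1-f)$.

Integrating (2) over $\Lambda$ gives $\|b\|_2^2\le\frac12\int v\le C\varepsilon$. Since $b=\nabla f+(1-f)b$, (6) yields
$$
\|b\|_1\le\|\nabla f\|_1+\|1-f\|_2\|b\|_2\le Ca\ell+Ca\sqrt{\ell\varepsilon}\le C\varepsilon\ell .
$$
∎

## 4. Proof of the theorem

### Step 1. Completing the square

Put $B=\sum_{j=2}^Nb_{1j}$, and write $\nabla_1=\nabla_{x_1}$. Let $\Phi\in H^1(\Lambda^N)$ be real, bounded, symmetric and normalized. Integration by parts gives
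$$
\|(\nabla_1-B)\Phi\|_2^2=\|\nabla_1\Phi\|_2^2+\int\big(\operatorname{div}_1B+|B|^2\big)\Phi^2 .
$$
By (2),
$$
\operatorname{div}_1B+|B|^2=\frac12\sum_{j\ge2}(v_{1j}-U_{1j})+\sum_{\substack{j,k\ge2\\ j\ne k}}b_{1j}\cdot b_{1k}.
$$
By symmetry, the energy per particle of $\Phi$ is $\|\nabla_1\Phi\|_2^2+\frac{N-1}2\int v_{12}\Phi^2$. Therefore
$$
\frac{\langle\Phi,H_N\Phi\rangle}N=\|(\nabla_1-B)\Phi\|_2^2+\frac{N-1}2\int U_{12}\Phi^2-(N-1)(N-2)\int b_{12}\cdot b_{13}\,\Phi^2 . \tag{7}
$$

### Step 2. The identity for the Jastrow function

Let $J_n=\prod_{i<j\le n}f_{ij}$ and $Z_n=\int_{\Lambda^n}J_n^2$. Take $\Phi=J_N/\sqrt{Z_N}$. This function is admissible in (7), and $(\nabla_1-B)\Phi=0$.

Since $0\le f\le1$, we have
$$
\prod_{j\le n}f_{j,n+1}^2\ge1-\sum_{j\le n}(1-f_{j,n+1}^2).
$$
Multiply by $J_n^2$ and integrate. By (4), this gives $Z_{n+1}\ge(1-C\mu\ell^2)Z_n$ for $n<N$.

Also $J_N\le f_{12}\,J_{N-3}(x_4,\dots,x_N)$. Since $\mu\ell^2\to0$, it follows that
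$$
\int\Phi^2\,dx_4\cdots dx_N\le\frac{Z_{N-3}}{Z_N}f_{12}^2\le(1+C\mu\ell^2)f_{12}^2 .
$$
Insert this in (7). The variational principle, together with (3), (4) and (1), gives
$$
\begin{aligned}
\frac{E_N}N&\le(1+C\mu\ell^2)\Big(\frac N2\int Uf^2+N^2\|b\|_1^2\Big)\\
&\le4\pi aN+C\mu^2\ell^2+C\mu\varepsilon/\ell\\
&\le4\pi aN+C\theta .
\end{aligned} \tag{8}
$$
In the last line we used $\mu^2\ell^2\le\theta$ and $\mu\varepsilon/\ell=\mu\ell^2\,\theta\le\theta$.

### Step 3. The identity for the ground state

By Lemma 1, $\psi$ is also admissible in (7).

For every configuration $(x_1,\dots,x_N)$, the Cauchy–Schwarz inequality on $\Lambda$ gives
$$
\sum_{i,j=1}^N\chi(x_i-x_j)=\int_\Lambda\Big(\sum_{i=1}^N\eta(y-x_i)\Big)^2dy\ge N^2. \tag{9}
$$
Averaging against $\psi^2$ and separating the terms with $i=j$, we get $(N-1)\int\chi_{12}\psi^2\ge N-\chi(0)$. By (3) and (1), the two-body term therefore satisfies
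$$
\frac{N-1}2\int U_{12}\psi^2\ge4\pi a\big(N-\chi(0)\big)\ge4\pi aN-C\theta .
$$

By Lemma 1 and (4), the three-body term is bounded in absolute value by
$$
N^2\int|b_{12}||b_{13}|\,\psi^2\le N^2\|\rho_3\|_\infty\|b\|_1^2\le C\mu^5\ell^2=C\theta .
$$

Insert these two bounds in (7) with $\Phi=\psi$, and compare with (8). The terms $4\pi aN$ cancel, leaving
$$
\|(\nabla_1-B)\psi\|_2^2\le C\theta . \tag{10}
$$

### Step 4. Condensation

For $z\in\Lambda$, put $\psi_z(x_1,\dots,x_N)=\psi(x_1-z,x_2,\dots,x_N)$ and $G(z)=\int\psi_z\psi$. Then
$$
G(0)=1,\qquad \int_\Lambda G(z)\,dz=\langle\varphi_0,\gamma_N^{(1)}\varphi_0\rangle .
$$
Since $\psi\in H^1$, the function $G$ is $C^1$, and
$$
\nabla G(z)=\int\psi_z\nabla_1\psi=\int\psi_z\,(\nabla_1-B)\psi+(N-1)\int b_{12}\,\psi_z\psi .
$$
By (10), the first term has modulus at most $C\sqrt\theta$. For the second, the Cauchy–Schwarz inequality gives
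$$
\int\psi_z\psi\,dx_3\cdots dx_N\le\sqrt{\rho_2(x_1-z,x_2)\,\rho_2(x_1,x_2)}\le\|\rho_2\|_\infty .
$$
By Lemma 1 and (4), the second term thus has modulus at most
$$
N\|b\|_1\|\rho_2\|_\infty\le C\mu^{5/2}\ell=C\sqrt\theta .
$$

Hence $|\nabla G|\le C\sqrt\theta$ everywhere. Since $\Lambda$ has diameter less than $1$, we get $|G(0)-G(z)|\le C\sqrt\theta$ for all $z$. Integrating over $z$, and using $\gamma_N^{(1)}\le1$, we conclude that
$$
0\le1-\langle\varphi_0,\gamma_N^{(1)}\varphi_0\rangle\le C\sqrt\theta=C\,N^{-(2-17\kappa)/10}.
$$
This proves the theorem. ∎
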